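\documentclass[12pt,a4paper]{elsarticle}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}\newcommand{\BB}{\mathbb B}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

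\begin{document}

\title{Heat asymptotics for nonminimal Laplace type operators on spectral triples, with applications to determinants and noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\A,\cH,D)$ be a regular spectral triple and $P=uD^2+v|D|+w$, where $u\in\A$ is positive and invertible and $v,w$ have order zero. We prove that $\Tr(ae^{-tP})$ has a complete asymptotic expansion whenever the localized heat traces of $D^2$ have one. All coefficients are given by a single formula, valid for every triple. The Gauss--Bonnet theorem for conformal deformations and the modular Polyakov formula are thereby extended from noncommutative tori to general spectral triples. For noncommutative tori with coefficients acting on both sides, as in the spectral action, we prove that the expansions exist if and only if the deformation matrix is Diophantine.
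\end{abstract}

\begin{keyword}
Heat kernel\sep nonminimal operator\sep spectral triple\sep modular curvature\sep Polyakov formula\sep noncommutative torus
\MSC 58B34\sep 58J35\sep 58J52\sep 46L87
\end{keyword}

\maketitle

\section{Introduction}

We consider a spectral triple $(\A,\cH,D)$ of finite dimension $d$ and a nonminimal Laplace type operator
\begin{equation}\label{P}
P=u\,\Lambda^2+v\,\Lambda+w .
\end{equation}
Here $\Lambda$ is $|D|$ made invertible, $u\in\A$ is positive and invertible, and $v,w$ have order zero. No commutation between the coefficients is assumed. The main examples are the conformal deformations $kD^2k$ and $(kDk)^2$ by a Weyl factor $k\in\A$. We ask whether $\Tr(ae^{-tP})$ has an asymptotic expansion as $t\downarrow0$, and what its coefficients are. The second coefficient is what defines scalar curvature in noncommutative geometry.

On a vector bundle the expansion is classical, and Iochum and Masson computed the curvature term in \cite{IMa,IMb}. On the noncommutative two torus it gave the Gauss--Bonnet theorem of Connes and Tretkoff \cite{CT,FK} and the Polyakov formula of Connes and Moscovici \cite{CM14}. It was noticed in \cite{IMb} that the resulting spectral functions do not depend on the deformation parameter, and an abstract proof of this was asked for. The theory has since been developed for Heisenberg modules \cite{LM}, for toric manifolds \cite{Liu}, and for all coefficients and metrics on noncommutative tori \cite{SZ,vNSZ,LP}. Each of these works uses the Fourier analysis or the symbol calculus of its particular space. For general spectral triples, the expansions known to us concern perturbations of lower order, that is $u=1$ \cite{CC,HMvN}. In the general discussion of conformal invariants in \cite{CM14}, the expansion for the deformed operator is a hypothesis.

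Our aim is to prove the expansion for general spectral triples. There are three main results.
\begin{enumerate}
\item If $D^2$ has heat expansions, so has every operator \eqref{P}. If it has only a dimension spectrum, the zeta functions of $P$ still continue meromorphically. The coefficients are given by a formula in which the geometry enters only through the zeta functions of $\Lambda$ (Theorem~\ref{main}).
\item In dimension two, the determinant of $kD^2k$ is given by the formula of Connes and Moscovici, with the same spectral function, on any triple with simple dimension spectrum and no pole at the origin on $\A$ (Theorem~\ref{polyakov}).
\item On noncommutative tori, independence of the deformation matrix $\Theta$ breaks down when the real structure is taken into account. The expansions then exist if and only if $\Theta$ is Diophantine (Theorem~\ref{dioph}). An assumption of this kind was used to compute the spectral action in \cite{GIV,EILS}. It is therefore necessary.
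\end{enumerate}

The method is the Volterra expansion of \cite{IMa,IMb}, with plane waves replaced by eigenvectors of $\Lambda$. This makes the computation one-dimensional, whatever the space and its dimension. Section~\ref{s2} presents the method and the main theorem, and Section~\ref{s3} the applications to conformal deformations. The longer proofs are in Section~\ref{s4}. Noncommutative tori are treated in Section~\ref{s5}.

\section{The method and the results}\label{s2}

\subsection{Notations and preliminary results}

Let $\Lambda$ be a positive invertible selfadjoint operator on $\cH$, such that $\Lambda^{-p}$ is trace class for all $p>d$. The letter $p$ always denotes such a number, and $\N$ contains $0$. Put $\cH^\infty=\bigcap_n\operatorname{Dom}\Lambda^n$ and $\delta=[\Lambda,\cdot\,]$. We fix two algebras.
\begin{itemize}
\item $\B$ is a unital $*$-algebra of bounded operators which preserve $\cH^\infty$, with $\delta(\B)\subset\B$. It carries no topology.
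\item $\A$ is a unital Fr\'echet pre-$C^*$-algebra, so it is stable under holomorphic functional calculus. It is represented on $\cH$, not necessarily faithfully, by elements of $\B$. We omit the representation from the notation.
\end{itemize}
In \eqref{P}, $u$ is a positive invertible element of $\A$ and $v,w\in\B$.

For a regular spectral triple, let $\Pi$ be the projection on $\ker D$. We take $\Lambda=|D|+\Pi$, and we let $\B$ be generated by $\Pi$, $F=D\Lambda^{-1}$ and all $\delta^n(a)$, $\delta^n([D,a])$ with $a\in\A$. In general $\A$ need not be the algebra of coordinates. On a closed manifold, for instance, $\A$ may be an algebra of pseudodifferential operators of order zero.

For $b\in\B$ put $\zeta_b(z)=\Tr(b\Lambda^{-z})$. We use two hypotheses.
\begin{itemize}
\item[(H1)] There are a closed discrete set $\Sigma\subset\{\re z\le d\}$ and an integer $\ell$ such that each $\zeta_b$ is meromorphic on $\C$, with poles in $\Sigma$ of order at most $\ell$.
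\item[(H2)] In addition to (H1), $\Sigma$ has finitely many points in each vertical strip, and $\zeta_b(x+iy)=O(e^{|y|/2})$ as $|y|\to\infty$, uniformly for bounded $x$.
\end{itemize}
Condition (H1) is the hypothesis of a discrete dimension spectrum with finite multiplicity \cite{CM95}. When $\ell=1$ we write $\tau_z(b)$ for the residue of $\zeta_b$ at $z$.

An \emph{asymptotic expansion} will mean an expansion to all orders, as $t\downarrow0$, in the functions $t^{-s}\log^lt$ with $s\in\C$ and $l\in\N$, having finitely many terms up to any given order.

\begin{lemma}\label{equiv}
(H2) holds if and only if the functions $\Tr(be^{-t\Lambda^2})$, $b\in\B$, have asymptotic expansions whose terms are taken from a list independent of $b$, with bounded powers of $\log t$ and finitely many terms up to any given order.
\end{lemma}

\begin{proof}
The Mellin transform of $\Tr(be^{-t\Lambda^2})$ is $\Gamma(s)\zeta_b(2s)$. Under (H2) it decays exponentially in vertical strips, and shifting the contour in the inversion formula gives the expansion.

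Conversely, the expansions give the meromorphic continuation in the usual way, and only the growth has to be checked. The heat trace is holomorphic for $\re t>0$, and is $O(|t|^{-p/2})$ for $|\arg t|\le2\pi/5$. By the Phragm\'en--Lindel\"of principle, a remainder which is $O(t^N)$ on the positive axis is $O(|t|^{N/6-p/2})$ for $|\arg t|\le\pi/3$. So the expansion holds on the rays $\arg t=\pm\pi/3$. Computing the Mellin transform along them gives $\Gamma(s)\zeta_b(2s)=O(e^{-\pi|\im s|/3})$ in vertical strips. Stirling's formula then gives (H2).
\end{proof}

The hypotheses concern each $b$ separately, while we shall have to integrate over families of such elements. The required uniformity is automatic. Under (H1), let $\cM$ be the Fr\'echet space of meromorphic functions with poles in $\Sigma$ of order at most $\ell$, with the topology of locally uniform convergence on $\C\setminus\Sigma$. Under (H2), we also require finiteness of the seminorms
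\[
\sup\{e^{-|y|/2}|\zeta(x+iy)|\;:\;|x|\le N,\ |y|\ge y_N\},\qquad N\in\N,
\]
and add them to the topology. Here $y_N>|\im z|$ for all $z\in\Sigma$ with $|\re z|\le N$.

\begin{lemma}\label{cont}
Assume (H1) or (H2). If $\beta:\A^m\to\B$ is multilinear and separately continuous for the operator norm, then $(x_1,\dots,x_m)\mapsto\zeta_{\beta(x_1,\dots,x_m)}$ is continuous from $\A^m$ to $\cM$.
\end{lemma}

\begin{proof}
Fix all variables but one. Suppose that this variable tends to $0$ in $\A$ and that the corresponding zeta functions converge in $\cM$. The limit vanishes for $\re z>d$, since $|\zeta_b(z)|\le\|b\|\Tr\Lambda^{-\re z}$ there. So it vanishes identically. The closed graph theorem gives separate continuity, and a separately continuous multilinear map on Fr\'echet spaces is continuous.
\end{proof}

The maps $\delta^n$ and $\delta^n[D,\cdot\,]$ from $\A$ to the bounded operators also have closed graphs, as one sees on matrix elements between vectors of $\cH^\infty$. So the lemma applies to all products formed with them and with fixed elements of $\B$.

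\subsection{The method}

Let $\Lambda\phi=\xi\phi$, and let $b$ be an operator preserving $\cH^\infty$. Then $\Lambda b\phi=(\xi b+\delta b)\phi$, so
\begin{equation}\label{KL}
P\,b\phi=\big[(\xi^2u+\xi K+L)b\big]\phi,\qquad
Kb=2u\,\delta b+vb,\quad Lb=u\,\delta^2b+v\,\delta b+wb .
\end{equation}
This replaces the action of $P$ on plane waves.

Let $\Delta_n=\{\sigma\in\R_+^{n+1}:\sum\sigma_i=1\}$, with its measure of total mass $1/n!$. For $\BB=B_1\otimes\dots\otimes B_n\in\B^{\otimes n}$ and $x\ge0$, put
\[
f_x[\BB]=x^n\int_{\Delta_n}e^{-\sigma_0xu}B_1e^{-\sigma_1xu}\cdots B_ne^{-\sigma_nxu}\,d\sigma,
\qquad f_x[\mathbf 1]=e^{-xu},
\]
where $\mathbf 1$ is the empty tensor. Define a linear map on the tensor algebra of $\B$ by
\[
\nabla\BB=\sum_{i=1}^nB_1\otimes\dots\otimes\delta B_i\otimes\dots\otimes B_n
-\sum_{i=0}^nB_1\otimes\dots\otimes B_i\otimes\delta u\otimes B_{i+1}\otimes\dots\otimes B_n .
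\]
Duhamel's formula gives, as in \cite[Lemma 2.1]{IMa},
\begin{equation}\label{rules}
\delta f_x[\BB]=f_x[\nabla\BB],\qquad(\partial_x+u)f_x[B\otimes\BB]=B\,f_x[\BB].
\end{equation}
Set $\BB_{-1}=0$, $\BB_0=\mathbf 1$ and
\begin{equation}\label{rec}
\begin{aligned}
\BB_j={}&-2u\otimes\nabla\BB_{j-1}-v\otimes\BB_{j-1}\\
&-u\otimes\nabla^2\BB_{j-2}-v\otimes\nabla\BB_{j-2}-w\otimes\BB_{j-2}.
\end{aligned}
\end{equation}
For instance $\BB_1=2u\otimes\delta u-v$. The component $\BB_{j,n}$ of $\BB_j$ in $\B^{\otimes n}$ vanishes unless $j/2\le n\le2j$.

Finally put $e_j(t,\xi)=\xi^{-j}f_{t\xi^2}[\BB_j]$, and for $a\in\B$
\[
T_j(t)=\sum_\phi\langle\phi,a\,e_j(t,\xi)\phi\rangle .
\]
Here and below $\phi$ runs over an orthonormal basis of eigenvectors of $\Lambda$, and $\xi$ is the eigenvalue of $\phi$. The next statement needs neither (H1) nor (H2).

\begin{proposition}\label{param}
For $t>0$ the operator $e^{-tP}$ is trace class. For every $N\in\N$,
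\[
\Tr(ae^{-tP})=\sum_{j<N}T_j(t)+O(t^{(N-p)/2})\qquad(0<t\le1).
\]
Moreover $T_j(t)=O(t^{(j-p)/2})$, and $T_j$ decays exponentially as $t\to\infty$.
\end{proposition}

\begin{proof}
The operator $u\Lambda^2$ is positive and selfadjoint for the scalar product $\langle\cdot,u^{-1}\cdot\rangle$, and $v\Lambda+w$ has relative bound zero. So $-P$ generates a holomorphic semigroup, bounded for $t\le1$.

Since $u$ is bounded below and $n\ge j/2$, the definition of $f_x$ and \eqref{rules} give $c>0$ such that
\begin{equation}\label{est}
\|\delta^me_j(t,\xi)\|\le C_{j,m}\,t^{j/2}e^{-ct\xi^2}.
\end{equation}
As $\sum_\phi e^{-ct\xi^2}=O(t^{-p/2})$, this proves the statements on $T_j$. It is therefore enough to treat $N>p$.

By \eqref{rules} and \eqref{rec},
\[
(\partial_t+\xi^2u)e_j=-\xi Ke_{j-1}-Le_{j-2}.
\]
Hence $E=\sum_{j<N}e_j$ satisfies $E(0,\xi)=1$ and, by \eqref{KL},
\[
(\partial_t+P)E\phi=R\phi,\qquad R=\xi Ke_{N-1}+Le_{N-1}+Le_{N-2}.
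\]
By \eqref{est}, $\|R(t,\xi)\|\le Ct^{N/2-1}e^{-ct\xi^2/2}$ for $t\le1$. Now
\[
e^{-tP}\phi-E(t,\xi)\phi=-\int_0^te^{-(t-t')P}R(t',\xi)\phi\,dt' ,
\]
so that
\[
\sum_\phi\|e^{-tP}\phi-E(t,\xi)\phi\|\le C\int_0^tt'^{\,(N-p)/2-1}dt'=O(t^{(N-p)/2}).
\]
In particular $\sum_\phi\|e^{-tP}\phi\|<\infty$. This proves that $e^{-tP}$ is trace class, and gives the formula.
\end{proof}

\subsection{The results}

We use the universal functions of \cite{IMa}, with a complex index:
\[
I_{\alpha,n}(r_0,\dots,r_n)=\int_{\Delta_n}(\sigma_0r_0+\dots+\sigma_nr_n)^{-\alpha}\,d\sigma .
\]
Fix a contour around the spectrum of $u$ inside the sector $|\arg r|\le1/4$. For $\BB=B_1\otimes\dots\otimes B_n$ put
\begin{equation}\label{zB}
\begin{gathered}
\zeta[\BB](\alpha,z)=\frac1{(2\pi i)^{n+1}}\oint\cdots\oint I_{\alpha,n}(r)\,\zeta_{b(r)}(z)\,dr_0\cdots dr_n,\\
b(r)=a\,(r_0-u)^{-1}B_1(r_1-u)^{-1}\cdots B_n(r_n-u)^{-1}\in\B .
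\end{gathered}
\end{equation}
If $u$ has finite spectrum, with spectral projections $E_r$, this is the zeta function of $a\sum I_{\alpha,n}(r)E_{r_0}B_1E_{r_1}\cdots B_nE_{r_n}$, an expression of the type found in \cite{IMb}. Define
\begin{equation}\label{Z}
Z_j(s)=\sum_n\Gamma(s+n)\;\zeta[\BB_{j,n}](s+n,\,2s+j).
\end{equation}

\begin{theorem}\label{main}
Let $P$ be given by \eqref{P} and let $a\in\B$.

(i) Assume (H1). Each $Z_j$ is meromorphic on $\C$, and for every $N$ the function
\[
\int_0^1t^{s-1}\Tr(ae^{-tP})\,dt-\sum_{j<N}Z_j(s)
\]
extends holomorphically to $\re s>(d-N)/2$. If $P$ is selfadjoint and nonnegative, $\Tr(aP^{-s})$ is meromorphic on $\C$, with poles in $\frac12(\Sigma-\N)$ of order at most $\ell$.

(ii) Assume (H2). Then $\Tr(ae^{-tP})$ has the asymptotic expansion
\begin{equation}\label{expansion}
\Tr(ae^{-tP})\underset{t\downarrow0}{\sim}\ \sum_{j\ge0}\ \sum_{s_0}\ \Res_{s=s_0}\big[t^{-s}Z_j(s)\big].
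\end{equation}
The exponents $s_0$ lie in $\frac12(\Sigma-\N)\cup(-\N)$, and finitely many $j$ contribute to each of them.
\end{theorem}

Complex powers of $P$ are taken to vanish on its kernel. The tensors $\BB_j$ and the functions $I_{\alpha,n}$ depend neither on the triple nor on its dimension. By Lemma~\ref{equiv}, the hypothesis of (ii) is just its conclusion for $P=\Lambda^2$, so it cannot be dispensed with.

The constant term has a simpler form. Let $c(a,P)$ be the residue at $s=0$ of $\int_0^1t^{s-1}\Tr(ae^{-tP})dt$. Under (H2) it is the coefficient of $t^0$ in \eqref{expansion}. We need one more condition.
\begin{itemize}
\item[(S)] (H1) holds with $\ell=1$, and $\zeta_a$ is regular at $0$ for all $a\in\A$.
\end{itemize}
Define elements of $\B$ by $b_{-1}=0$ and
\begin{equation}\label{bj}
b_0(\xi)=(1+\xi^2u)^{-1},\qquad b_j(\xi)=-b_0\,(\xi Kb_{j-1}+Lb_{j-2}).
\end{equation}

\begin{proposition}\label{const}
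Assume (S) and let $a\in\A$. The pole defining $c(a,P)$ is at most simple, and
\[
c(a,P)=\zeta_a(0)+\sum_{1\le j\le d}\int_0^\infty\tau_j\big(a\,b_j(\xi)\big)\,\xi^{j-1}d\xi .
\]
If $P$ is selfadjoint and nonnegative, with kernel projection $\Pi_P$, then $\Tr(aP^{-s})$ is regular at $0$, with value $c(a,P)-\Tr(a\Pi_P)$.
\end{proposition}

\section{Some direct applications}\label{s3}

In this section $\Lambda=|D|+\Pi$ and $\Pi\in\B$. A Weyl factor is an element $k=e^{h/2}$ with $h=h^*\in\A$. The statements on $kD^2k$ involve only $D^2$, which may be replaced by any nonnegative Laplacian satisfying the hypotheses. For $(kDk)^2$ we also assume that $\B$ contains $F$ and $[D,\A]$.

\subsection{Conformal deformations and the Gauss--Bonnet theorem}

We have
\[
kD^2k=k^2\Lambda^2+2k\,\delta(k)\Lambda+k\,\delta^2(k)-k\Pi k .
\]
Likewise, square $kDk=k^2D+k[D,k]$ and use $Db=Fb\Lambda+F\delta(b)$. This puts $(kDk)^2$ in the form \eqref{P}, with $u=k^4$. So Theorem~\ref{main} applies to both operators.

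\begin{corollary}\label{GB}
Let $P$ be $kD^2k$ or $(kDk)^2$. Under (H1) the functions $\Tr(aP^{-s})$, $a\in\B$, are meromorphic on $\C$. Under (H2) the traces $\Tr(ae^{-tP})$ have asymptotic expansions. Under (S), $\Tr P^{-s}$ is regular at $s=0$, and its value there is independent of $k$.
\end{corollary}

The last assertion is the Gauss--Bonnet theorem of \cite{CT,FK}, now for any triple satisfying (S), in any dimension. It follows by the variational argument of \cite{CM14}, whose analytic hypothesis is supplied by Theorem~\ref{main}.

\subsection{The Polyakov formula in dimension two}

Let $d=2$ and assume (S). The residue $\varphi=\tau_2$ is a positive trace on $\B$, which we suppose nonzero. It is the noncommutative integral, and $\varphi(k^{-2})$ is proportional to the volume for $kD^2k$. For positive invertible $\rho\in\A$ put
\begin{equation}\label{W}
\cE(a,b)=-\varphi(\delta a\,\delta b),\qquad
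\cW(\rho)=\frac12\int_0^\infty x\;\cE\big((x+\rho)^{-1},(x+\rho)^{-1}\big)\,dx .
\end{equation}
Since $(\delta a)^*=-\delta(a^*)$, the form $\cE$ is real, symmetric and nonnegative on selfadjoint elements. Let $\det'$ be the zeta regularized determinant.

\begin{theorem}\label{polyakov}
Let $d=2$ and assume (S). For every Weyl factor $k=e^{h/2}$,
\begin{equation}\label{pol}
\log{\det}'(kD^2k)=\log{\det}'D^2+\zeta_h(0)+\log\det\nolimits_{\ker D}(\Pi e^{-h}\Pi)-\cW(e^{-h}).
\end{equation}
In the GNS space of $\varphi$, where $\ad h$ is a bounded selfadjoint operator,
\begin{equation}\label{kappa}
\cW(e^{-h})=\tfrac12\big\langle\delta h,\kappa(\ad h)\,\delta h\big\rangle_\varphi,
\qquad\kappa(y)=\frac{y\coth(y/2)-2}{y^2}>0 .
\end{equation}
\end{theorem}

On a surface with scalar $h$ this is Polyakov's formula \cite{Pol}, since $\kappa(0)=1/6$. Up to normalization, $\kappa$ is the function obtained for the noncommutative two torus in \cite{CM14}. Its positivity is evident from \eqref{W}.

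\subsection{Extrema of the determinant}

\begin{corollary}\label{ext}
In the setting of Theorem~\ref{polyakov}, suppose that on $\A$ the functional $a\mapsto\zeta_a(0)$ is a nonpositive multiple of $\varphi$, and that $a\mapsto\Tr(\Pi a)$ is a multiple of $\varphi$. If $\varphi(e^{-h})=\varphi(1)$, then
\[
\log{\det}'(kD^2k)\le\log{\det}'D^2-\cW(e^{-h}).
\]
Thus $k=1$ maximizes the determinant at fixed volume, and any maximizer has $\cE(h,h)=0$.
\end{corollary}

\begin{proof}
Jensen's inequality gives $\varphi(h)\ge0$, so $\zeta_h(0)\le0$. The matrix $\Pi e^{-h}\Pi$ has trace $\dim\ker D$, so its determinant is at most $1$.
\end{proof}

This contains the extremal theorem of \cite{CM14}. It also applies to the Laplacian on $\C^N$-valued functions on a closed surface of constant curvature $\mathcal K\le0$. There
\[
\varphi(a)=\frac1{2\pi}\int\tr a,\qquad\zeta_a(0)=\frac{\mathcal K}{12\pi}\int\tr a .
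\]
So in genus at least one, the theorem of Osgood, Phillips and Sarnak \cite{OPS} holds for matrix valued Weyl factors.

\begin{remark}
On the round sphere it fails for $N=2$. Let $e$ be a smooth nonconstant field of rank one projections with $\int\tr|\nabla e|^2<8\pi/3$, and put $e^{-h}=(2-\varepsilon)e+\varepsilon(1-e)$. The volume does not depend on $\varepsilon$. The mean of $e$ is invertible, so the third term of \eqref{pol} stays bounded as $\varepsilon\downarrow0$. Hence
\[
\log{\det}'(k\Delta k)=\Big(\frac13-\frac1{8\pi}\int\tr|\nabla e|^2\Big)\log\frac1\varepsilon+O(1)\longrightarrow+\infty .
\]
\end{remark}

\section{Details of the computations}\label{s4}

\subsection{Proof of Theorem~\ref{main}}

By Cauchy's formula,
\[
f_x[\BB]=\frac{x^n}{(2\pi i)^{n+1}}\oint\cdots\oint\int_{\Delta_n}e^{-x\,\sigma\cdot r}\,
(r_0-u)^{-1}B_1\cdots B_n(r_n-u)^{-1}\,d\sigma\,dr .
\]
For $\re s$ large we may integrate in $t$ and sum over $\phi$ under the integral signs. Since
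\[
\int_0^\infty t^{s-1}\xi^{-j}(t\xi^2)^ne^{-t\xi^2\sigma\cdot r}dt=\Gamma(s+n)\,(\sigma\cdot r)^{-s-n}\,\xi^{-2s-j},
\]
we obtain
\begin{equation}\label{mellin}
\int_0^\infty t^{s-1}T_j(t)\,dt=Z_j(s).
\end{equation}

The resolvent of $u$ is continuous from the contour to $\A$. By Lemma~\ref{cont}, $r\mapsto\zeta_{b(r)}$ is therefore continuous from a compact set to $\cM$. The function $I_{\alpha,n}(r)$ is entire in $\alpha$. So $\zeta[\BB](s+n,2s+j)$ is meromorphic in $s$, with poles in $\frac12(\Sigma-j)$ of order at most $\ell$. This gives the continuation of $Z_j$.

The integral $\int_1^\infty t^{s-1}T_j(t)dt$ is entire. So the first assertion of (i) follows from \eqref{mellin} and Proposition~\ref{param}, as $p>d$ is arbitrary. If $P$ is selfadjoint and nonnegative,
\begin{equation}\label{zetaP}
\Gamma(s)\Tr(aP^{-s})=\int_0^1t^{s-1}\Tr(ae^{-tP})\,dt-\frac{\Tr(a\Pi_P)}s+\text{an entire function}.
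\end{equation}
Since $\Gamma(s+n)/\Gamma(s)$ is a polynomial, this completes (i).

Assume now (H2). The points $\sigma\cdot r$ stay in a compact subset of the sector $|\arg|\le1/4$, away from $0$. Hence $I_{s+n,n}(r)=O(e^{|\im s|/4})$ in vertical strips. By Lemma~\ref{cont}, $\zeta_{b(r)}(2s+j)=O(e^{|\im s|})$ there, uniformly in $r$. As $\frac\pi2>1+\frac14$, Stirling's formula shows that $Z_j$ decays exponentially in vertical strips. We invert \eqref{mellin} and shift the contour to the left, which gives
\[
T_j(t)\sim\sum_{s_0}\Res_{s=s_0}\big[t^{-s}Z_j(s)\big].
\]
The poles of $Z_j$ have real part at most $(d-j)/2$, because $n\ge j/2$. With Proposition~\ref{param}, this proves (ii).\qed

\subsection{Proof of Proposition~\ref{const}}

We add the residues of the $Z_j$ at $s=0$. For $j=0$, the element $b(r)=a(r-u)^{-1}$ lies in $\A$. By (S), $Z_0$ has at most a simple pole at $0$, with residue $\zeta_a(0)$.

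For $j\ge1$, only $n\ge1$ occurs in \eqref{Z}, so the Gamma factors are regular at $0$ and the pole is again at most simple. Feynman's parametrization gives
\[
\tfrac12\,\Gamma(n)\,I_{n,n}(r)=\int_0^\infty\xi^{2n-1}\prod_{i=0}^n(1+\xi^2r_i)^{-1}\,d\xi .
\]
Insert this in \eqref{zB}. By Lemma~\ref{cont} we may perform the contour integrals inside $\tau_j$. The contribution of $B_1\otimes\dots\otimes B_n$ to the residue is then
\[
\int_0^\infty\tau_j\big(a\,b_0B_1b_0\cdots B_nb_0\big)\,\xi^{2n-1}d\xi .
\]
Since $\delta b_0=-\xi^2b_0\,\delta(u)\,b_0$, the map $B_1\otimes\dots\otimes B_n\mapsto\xi^{2n}b_0B_1b_0\cdots B_nb_0$ intertwines $\nabla$ and $\delta$. Comparing \eqref{rec} with \eqref{bj}, we see that it sends $\BB_j$ to $\xi^jb_j$. As $\tau_j=0$ for $j>d$, the formula follows. The last assertion comes from \eqref{zetaP}.\qed

\subsection{Proof of Corollary~\ref{GB}}

Only the independence of $k$ remains. Let $P_\varepsilon$ be the operator associated with $e^{\varepsilon h/2}$, for $0\le\varepsilon\le1$. Let $\gamma=1$ for $kD^2k$ and $\gamma=2$ for $(kDk)^2$. Duhamel's formula and the cyclicity of the trace give
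\[
\partial_\varepsilon\Tr e^{-tP_\varepsilon}=\gamma\,t\,\partial_t\Tr(he^{-tP_\varepsilon}).
\]
The kernel of $P_\varepsilon$ is $e^{-\varepsilon h/2}\ker D$. By the min-max principle, its positive spectrum is bounded away from $0$ uniformly in $\varepsilon$. So, for $\re s$ large,
\begin{equation}\label{var}
\Tr P_1^{-s}-\Tr P_0^{-s}=-\gamma\,s\int_0^1\Tr(hP_\varepsilon^{-s})\,d\varepsilon .
\end{equation}
The Weyl factors $e^{\varepsilon h/2}$ form a compact subset of $\A$. By Lemma~\ref{cont}, all the estimates above are uniform in $\varepsilon$. Hence \eqref{var} holds after analytic continuation. The integrand is regular at $s=0$ by Proposition~\ref{const}, so the right hand side vanishes there.\qed

\subsection{Proof of Theorem~\ref{polyakov}}

We first record some properties of the residues. For $b'\in\B$, the operator
\[
\Lambda^{-z}b'-b'\Lambda^{-z}+z\,\delta(b')\Lambda^{-z-1}
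\]
is a holomorphic family of order $-\re z-2$ \cite[Appendix B]{CM95}. As $d=2$, the function $\zeta_{[b,b']}(z)-z\,\zeta_{b\,\delta b'}(z+1)$ is thus holomorphic for $\re z>0$. Taking residues at $2$ and at $1$ gives
\begin{equation}\label{res}
\varphi([b,b'])=0,\qquad\tau_1([b,b'])=\varphi(b\,\delta b').
\end{equation}
We also have $\varphi\circ\delta=0$ and $\tau_j(b^*)=\overline{\tau_j(b)}$. Finally, $\varphi$ is positive, is norm continuous, and vanishes on products containing $\Pi$.

Let $u=e^{\varepsilon h}$, $\rho=u^{-1}$ and $P_\varepsilon=u^{1/2}D^2u^{1/2}$. Since $h$ commutes with $u$, we have $c(h,P_\varepsilon)=c(h,uD^2)$, and this number is real. For $uD^2$ we have $v=0$ and $w=-u\Pi$. Put $x=\xi^2$ and $g=(x+\rho)^{-1}$. Then $b_0=1-xg$ and $b_0u=g$. Up to a term containing $\Pi$, \eqref{bj} gives
\[
b_1=2\xi^3\,g\,\delta g,\qquad b_2=-4\xi^4\,g\,\delta(g\,\delta g)+\xi^2\,g\,\delta^2g .
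\]
The element $hg$ is selfadjoint and $\delta g$ is skew-adjoint. So \eqref{res} and integration by parts give
\begin{align*}
\re\tau_1(hb_1)&=\xi^3\,\tau_1([hg,\delta g])=\xi^3\,\cE(hg,g),\\
\re\varphi(hb_2)&=-2\xi^4\,\cE(hg,g^2)+\xi^2\,\cE(hg,g).
\end{align*}
By Proposition~\ref{const},
\[
c(h,P_\varepsilon)-\zeta_h(0)=\int_0^\infty\big[x\,\cE(hg,g)-x^2\,\cE(hg,g^2)\big]dx .
\]
We have $\partial_xg=-g^2$, while $\delta g=O(x^{-2})$ and $\delta(hg)=O(x^{-1})$ at infinity. We may therefore subtract the integral of
\[
\partial_x\big[x^2\cE(hg,g)\big]=2x\,\cE(hg,g)-x^2\cE(hg^2,g)-x^2\cE(hg,g^2),
\]
which is zero. Using $g-xg^2=\rho g^2$ and $\partial_\varepsilon g=h\rho g^2$, we get
\begin{equation}\label{grad}
c(h,P_\varepsilon)-\zeta_h(0)=-\int_0^\infty x\,\cE(h\rho g^2,g)\,dx=-\partial_\varepsilon\cW(e^{-\varepsilon h}).
\end{equation}

Differentiating \eqref{var} at $s=0$ gives
\[
\log{\det}'P_1-\log{\det}'P_0=\int_0^1\big[c(h,P_\varepsilon)-\Tr(h\Pi_{P_\varepsilon})\big]d\varepsilon .
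\]
Since $\ker P_\varepsilon=e^{-\varepsilon h/2}\ker D$, we have
\[
\Tr(h\Pi_{P_\varepsilon})=-\partial_\varepsilon\log\det\nolimits_{\ker D}(\Pi e^{-\varepsilon h}\Pi).
\]
With \eqref{grad}, this proves \eqref{pol}.

For \eqref{kappa}, take $\rho=e^{-h}$. Left and right multiplication by $\rho$ are commuting positive operators on the GNS space of $\varphi$. Denote them by $r_0,r_1$, and put $y=\log(r_0/r_1)=-\ad h$. Then
\[
\delta g=\frac{r_0-r_1}{y\,(x+r_0)(x+r_1)}\,\delta h,\qquad
\int_0^\infty\frac{(r_0-r_1)^2\,x\,dx}{(x+r_0)^2(x+r_1)^2}=y\coth\frac y2-2 ,
\]
and \eqref{kappa} follows because $\kappa$ is even.\qed

\section{Applications to the noncommutative torus}\label{s5}

Let $d\ge2$ and let $\Theta$ be a real skew-symmetric $d\times d$ matrix. The algebra $C^\infty(\TT^d_\Theta)$ consists of the rapidly decreasing series in unitaries $U_q$, $q\in\Z^d$, with $U_qU_{q'}=e^{i\pi q\cdot\Theta q'}U_{q+q'}$. Its canonical trace is denoted by $\mathfrak t$. It acts on the left and on the right on $\ell^2(\Z^d)$, with basis $\phi_m$, by
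\[
\mathsf L(U_q)\phi_m=e^{i\pi q\cdot\Theta m}\phi_{m+q},\qquad
\mathsf R(U_q)\phi_m=e^{-i\pi q\cdot\Theta m}\phi_{m+q}.
\]
Let $M_\mu\phi_m=m_\mu\phi_m$ and $\cH=\ell^2(\Z^d)\otimes\C^N$. The two actions together represent $\A=M_N(\C)\otimes C^\infty(\TT^{2d}_{\Theta\oplus(-\Theta)})$ on $\cH$. A \emph{two-sided} nonminimal operator is one of the form
\begin{equation}\label{two}
P=u\sum_\mu M_\mu^2+\sum_\mu v^\mu M_\mu+w,\qquad u,v^\mu,w\in\A,
\end{equation}
with $u$ positive and invertible.

Such operators appear as soon as the real structure is used. The basic example is the square of the fluctuated Dirac operator
\[
D_A=\sum_\mu\gamma^\mu(M_\mu+B_\mu),\qquad B_\mu=\mathsf L(A_\mu)-\mathsf R(A_\mu),
\]
where $A_\mu=\sum_q\hat A_\mu(q)U_q$ is selfadjoint and $N=2^{\lfloor d/2\rfloor}$. Its heat trace gives the spectral action.

We call $\Theta$ \emph{Diophantine} if there are $c,\nu>0$ such that
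\[
\dist(\Theta q,\Z^d)\ge c\,|q|^{-\nu}\qquad\text{whenever }q\in\Z^d,\ \Theta q\notin\Z^d .
\]
Rational matrices are Diophantine. For $d=2$ the condition says that $\theta=\Theta_{12}$ is not a Liouville number.

\begin{theorem}\label{dioph}
The following are equivalent.
\begin{itemize}
\item[(a)] $\Theta$ is Diophantine.
\item[(b)] $\Tr(ae^{-tP})$ has an asymptotic expansion for all $N$, all $a\in\A$ and all $P$ of the form \eqref{two}.
\item[(c)] $\Tr e^{-tD_A^2}$ has an asymptotic expansion for all smooth gauge potentials $A$.
\end{itemize}
If (a) fails, there is a smooth $A$ such that $\Tr e^{-tD_A^2}-\Tr e^{-tD_0^2}$ is $o(t^{1-d/2})$, but is not $O(t^{1-d/2+\varepsilon})$ for any $\varepsilon>0$.
\end{theorem}

For minimal operators, the sufficiency of a Diophantine condition is due to \cite{GIV,EILS}, and the summation argument below goes back to these papers. It was also observed in \cite{GIV} that the traces $\Tr(\mathsf L(a)\mathsf R(b)e^{-t\Delta})$ can misbehave without it. The nonminimal case and the implication (c)$\Rightarrow$(a) are what is added here.

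\begin{proof}
\emph{(a)$\Rightarrow$(b).} Let $\lambda$ be a smooth positive function on $\R^d$ with $\lambda(0)=1$ and $\lambda(\xi)=|\xi|$ for $|\xi|\ge1$. Put $\Lambda=\lambda(M)$. Let $\B$ be the set of operators
\[
b=\sum_{q,q'}\mathsf L(U_q)\mathsf R(U_{q'})\,\sigma_{q,q'}(M),
\]
where $(\sigma_{q,q'})$ is a rapidly decreasing family in the Fr\'echet space of matrix valued classical symbols of order $0$ on $\R^d$. Translation by $m$ acts on this space with bounds polynomial in $m$. The symbols $\lambda(\cdot+m)-\lambda$ belong to it, also with polynomial bounds. So $\B$ is a $*$-algebra stable under $\delta$, and the operators \eqref{two} have the form \eqref{P}. By Theorem~\ref{main} it is enough to check (H2).

Only $q'=-q$ contributes to the trace, and $\mathsf L(U_q)\mathsf R(U_{-q})\phi_m=e^{-2\pi i\,m\cdot\Theta q}\phi_m$. Put $f_{q,z}=\lambda^{-z}\tr\sigma_{q,-q}$. For $\re z>d$, Poisson summation gives
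\begin{equation}\label{poisson}
\zeta_b(z)=\sum_q\ \sum_{y\in\Theta q+\Z^d}\hat f_{q,z}(y),\qquad
\hat f(y)=\int_{\R^d}f(\xi)e^{-2\pi i\,y\cdot\xi}d\xi .
\end{equation}
For $y\ne0$, integrate by parts $2l$ times. Then $\hat f_{q,z}(y)$ is holomorphic for $\re z>d-2l$. In vertical strips it is bounded by $C(1+|z|)^{2l}|y|^{-2l}$ times a seminorm of $\sigma_{q,-q}$. For $2l>d$, (a) shows that the sum of $|y|^{-2l}$ over the nonzero $y\in\Theta q+\Z^d$ grows at most polynomially in $q$. So the terms with $y\ne0$ add up to an entire function of polynomial growth in vertical strips.

The terms with $y=0$ add up to $\int\sigma\lambda^{-z}d\xi$, where $\sigma$ is a classical symbol of order $0$. Expanding $\sigma$ in homogeneous components shows that this function has simple poles in $d-\N$, and is bounded in vertical strips away from them. This proves (H2).

\emph{(b)$\Rightarrow$(c)} is immediate.

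\emph{(c)$\Rightarrow$(a).} We first prove that for every $\Theta$ and every $A$,
\begin{multline}\label{nonplanar}
\Tr e^{-tD_A^2}-\Tr e^{-tD_0^2}\\
=4\pi^2N\Big(\frac\pi t\Big)^{d/2}\sum_q\sum_{y\in\Theta q+\Z^d}|y\cdot\hat A(q)|^2e^{-\pi^2|y|^2/t}+O(t^{(3-p)/2}).
\end{multline}
The operator $D_A^2$ has the form \eqref{P} with
\[
u=1,\qquad v=2\sum_\mu B_\mu M_\mu\Lambda^{-1},\qquad
w=\sum_\mu\big(B_\mu^2+[M_\mu,B_\mu]\big)+\Omega-\Pi ,
\]
where $\Omega$ has zero trace over $\C^N$. For $u=1$, \eqref{rec} gives
\[
e_1=-t\xi\,v\,e^{-t\xi^2},\qquad e_2=\big(t^2\xi^2(\tfrac12v^2+\delta v)-tw\big)e^{-t\xi^2}.
\]
Now $B_\mu\phi_m=2i\sum_q\hat A_\mu(q)\sin(\pi q\cdot\Theta m)\,\phi_{m+q}$. So $v$, $\delta v$ and $[M_\mu,B_\mu]$ have zero diagonal elements. Moreover, with $\xi=\lambda(m)$,
\[
\xi^2\langle\phi_m,v^2\phi_m\rangle=4\sum_{\mu,\nu}m_\mu m_\nu\langle B_\mu\phi_m,B_\nu\phi_m\rangle+O(\xi).
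\]
Apply Proposition~\ref{param} with three terms, to $D_A^2$ and to $D_0^2$. Up to $O(t^{(3-p)/2})$, the left hand side of \eqref{nonplanar} equals
\begin{multline*}
N\sum_{m,\mu,\nu}(2t^2m_\mu m_\nu-t\delta_{\mu\nu})\,e^{-t|m|^2}\langle B_\mu\phi_m,B_\nu\phi_m\rangle\\
=N\sum_{q,\mu,\nu}\overline{\hat A_\mu(q)}\,\hat A_\nu(q)\sum_m\big(1-\cos2\pi q\cdot\Theta m\big)\,\partial_\mu\partial_\nu e^{-t|m|^2}.
\end{multline*}
Apply Poisson summation in $m$. The term $1$ contributes $O(t^\infty)$, and the cosine gives \eqref{nonplanar}.

The quantity $t^{-1}\sum_{y\in\Theta q+\Z^d}|y|^2e^{-\pi^2|y|^2/t}$ is bounded uniformly in $q$ and $t\le1$. For each $q$ it tends to $0$ with $t$. Choose $p<d+1$. By dominated convergence, \eqref{nonplanar} is $o(t^{1-d/2})$.

Suppose that (a) fails. There are then $q_j\in\Z^d$, with $|q_j|\ge2$ strictly increasing, and $y_j\in\Theta q_j+\Z^d$ such that $0<|y_j|\le|q_j|^{-j^2}$. Put
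\[
\hat A(\pm q_j)=|y_j|^{1/j}\,\frac{y_j}{|y_j|},
\]
and $\hat A(q)=0$ for all other $q$. Then $A$ is selfadjoint, and it is smooth because $|\hat A(\pm q_j)|\le|q_j|^{-j}$. All terms of the sum in \eqref{nonplanar} are nonnegative. At $t_j=|y_j|^2$, the term $(q_j,y_j)$ alone contributes a fixed positive multiple of $t_j^{1-d/2+1/j}$. So \eqref{nonplanar} is not $O(t^{1-d/2+\varepsilon})$ for any $\varepsilon>0$.

Finally, $\Tr e^{-tD_0^2}=N(\pi/t)^{d/2}+O(t^\infty)$. If (c) held, \eqref{nonplanar} would have an asymptotic expansion. Being $o(t^{1-d/2})$, it would then be $O(t^{1-d/2+\varepsilon})$ for some $\varepsilon>0$, a contradiction.
\end{proof}

For $d=4$ the Yang--Mills action is the coefficient of $t^0$. When $\Theta$ is not Diophantine, the potential constructed above produces a term almost as large as $t^{-1}$ along a sequence of times, which dominates it.

\begin{remark}
For coefficients acting only on the left, the same construction applies with $q'=0$. Then only $q=0$ occurs in \eqref{poisson}, so (H2) holds for every $\Theta$. The residues $\tau_z$ are integrals over the unit sphere of $\mathfrak t\circ\tr$ applied to homogeneous components of symbols. Thus $\Theta$ enters \eqref{expansion} only through the product of the algebra. This is the independence observed in \cite{IMb}.
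\end{remark}

\begin{remark}
Let $d=2$, $N=1$, and let $\theta$ be irrational and not Liouville. By \eqref{poisson}, $\varphi=2\pi\,\mathfrak t\otimes\mathfrak t$ and $\zeta_a(0)=0$ on $\A$. So the Gauss--Bonnet theorem and \eqref{pol} hold for two-sided Weyl factors. The extremal theorem of \cite{CM14} does not. Take $b=U_{(1,0)}+U_{(-1,0)}$ and $h=\varepsilon(\mathsf L(b)+\mathsf R(b))$, shifted by a constant to fix the volume. The third term of \eqref{pol} is
\[
\log\mathfrak t(e^{-2\varepsilon b})-2\log\mathfrak t(e^{-\varepsilon b})=2\varepsilon^2+O(\varepsilon^3),
\]
while $\cW(e^{-h})=\frac\pi3\varepsilon^2+O(\varepsilon^3)$. So the flat metric is not a local maximum of the determinant, and the hypothesis on $\Pi$ in Corollary~\ref{ext} cannot be dropped.
\end{remark}

\section{Conclusion}

The heat expansion of a nonminimal Laplace type operator requires no symbol calculus adapted to the space. It follows from the heat expansion of the undeformed operator, through the universal formula \eqref{expansion}. Modular curvature and the Gauss--Bonnet theorem are therefore available on general regular spectral triples, and so is the Polyakov formula in dimension two. On noncommutative tori, one-sided operators have expansions for every $\Theta$, and two-sided operators exactly for Diophantine $\Theta$.

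Regularity is essential to the method, and we have not treated spaces, such as sub-Riemannian ones, on which the iterated commutators $\delta^n(a)$ are unbounded. The determinant has been made explicit only for $kD^2k$ in dimension two. Proposition~\ref{const} reduces the case of $(kDk)^2$, and that of higher dimensions, to a finite computation.

\end{document}
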